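# Loop algebras and the bracket width of finite-dimensional simple Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use the loop construction of Allison, Berman, Faulkner and Pianzola to produce elements of finite-dimensional simple algebras that are not commutators. For every prime $p$, we determine the Killing–Cartan types that have a form of bracket width two over a $p$-special field of characteristic zero. We determine the bracket width of every real simple Lie algebra, settling the cases left open by Akhiezer. We also construct, in every non-squarefree degree and every characteristic, a central division algebra containing a non-commutator of reduced trace zero.

## 1. Introduction

The *bracket width* of a simple Lie algebra is the least $m$ such that every element is a sum of $m$ brackets $[x,y]$. Determining it is the Lie algebra analogue of Ore's problem for simple groups [GKP, §6; DKR]. Except for loop algebras, all Lie algebras below are finite-dimensional over a field of characteristic zero.

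### Previous results

* The width is at most two (Bergman–Nahlus [BN]). It is one for split algebras (Brown [Br]) and for compact real algebras (Đoković–Tam and Neeb; see [Ak, Kr]).
* Akhiezer [Ak] proved that a real simple Lie algebra has width one, except possibly for the noncompact algebras $\mathfrak{su}(a,b)$, the algebras $\mathfrak{so}(a,a+2)$ with $a$ odd or $a=2$, the algebras $\mathfrak{so}^*(4m+2)$, and $\mathfrak e_{6(-14)}$. He left these cases open.
* Amitsur and Rowen [AR] proved that a non-scalar element of reduced trace zero in a central simple associative algebra is a commutator if the algebra is not a division algebra, or has degree 2 or 3.
* Jang [Ja] recently found a division algebra of degree 4, over an iterated Laurent series field, containing a non-commutator of reduced trace zero.

The existence of a finite-dimensional simple Lie algebra of width two is listed as open in [DKR] and [AnR]. However, Jang's example immediately gives one, of inner type $A_3$. To my knowledge it is the only previous example.

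### New results

**Theorem 1.**

(a) In each of the types $A_r$ ($r\ge2$), $D_4$, $D_r$ ($r$ odd) and $E_6$ there is a central simple Lie algebra of width two. Its ground field can be taken purely transcendental over $\mathbb Q$, or over $\mathbb C$.

(b) Every central simple Lie algebra of type $A_1$, $B_r$, $C_r$, $G_2$ or $D_r$ ($r\equiv2 \bmod 4$) has width one.

A field is *$p$-special* if all its finite extensions have $p$-power degree. For these fields we obtain a complete classification by type.

**Theorem 2.** Let $p$ be a prime and $X$ a Killing–Cartan type. There is a central simple Lie algebra of type $X$ and width two over some $p$-special field of characteristic zero if and only if one of the following holds:

* $p=2$, and $X$ is $A_r$ ($r\ge 2$), $D_r$ ($r$ odd) or $E_6$;
* $p=3$ and $X=D_4$;
* $p$ is odd and $X=A_{p^k-1}$ with $k\ge2$.

**Theorem 3.** A real simple Lie algebra has width two if and only if it is Hermitian of non-tube type, that is, isomorphic to one of
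$$\mathfrak{su}(a,b)\ (a>b\ge1),\qquad \mathfrak{so}^*(4m+2)\ (m\ge1),\qquad \mathfrak e_{6(-14)}.$$
In each of these algebras, the elements that are not brackets form a set with nonempty interior.

By density, every $\mathbb Q$-form of these algebras also has width two. In particular, there is an 8-dimensional example over $\mathbb Q$.

**Theorem 4.**

(a) Suppose that $n$ is not squarefree, and let $k$ be any field. Over some extension of $k$ there is a central division algebra of degree $n$ containing a non-commutator of reduced trace zero.

(b) Let $P(n)$ be the statement that, in every central division algebra of degree $n$ and characteristic zero, all elements of reduced trace zero are commutators. If $n$ is squarefree and $P(p)$ holds for all primes $p\mid n$, then $P(n)$ holds. In particular, $P(6)$ holds.

### Method

The key idea of [ABFP] is that a graded central simple algebra and its loop algebra correspond to each other under specialization of the centroid. We localize the loop algebra at its centroid and specialize *subspaces*. An arbitrary commutative subalgebra of the localization specializes to a *graded* commutative subalgebra of the original algebra. For suitable gradings, the latter are so constrained that one linear functional is nonzero on all of those of large enough dimension. This functional yields a non-commutator.

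The use of leading terms is in the spirit of valuation theory on division algebras [TW] and of the fixed-point method [RY]. The link between brackets and orthogonality to Cartan subalgebras is standard [Ak, Kr].

## 2. Specializing subspaces of a loop algebra

Let $F$ be a field. Put $\Lambda=\mathbb Z^l$ and $\Gamma=\bigoplus m_i\mathbb Z$ with all $m_i\ge1$, and let $\pi:\Lambda\to G=\Lambda/\Gamma$ be the projection. Let $A$ be a finite-dimensional $G$-graded $F$-algebra. Its loop algebra [ABFP, §3] is
$$L_\pi(A)=\bigoplus_{\lambda\in\Lambda}A_{\pi(\lambda)}\otimes t^\lambda\ \subset\ A\otimes_F F(t),\qquad F(t)=F(t_1,\dots,t_l).$$
Put $K=F(t_1^{m_1},\dots,t_l^{m_l})$, and let $\hat A$ be the $K$-span of $L_\pi(A)$.

Choose a homogeneous basis $a_1,\dots,a_N$ of $A$, and lifts $\lambda_i\in\Lambda$ of the degrees of the $a_i$. The elements $\hat a_i=a_i\otimes t^{\lambda_i}$ form a $K$-basis of $\hat A$, so
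$$\hat A\otimes_KF(t)=A\otimes_FF(t).$$
Thus if $A$ is a central simple Lie or associative algebra, so is $\hat A$, and it has the same type or degree.

Given a linear functional $\varphi$ on $A_0$, extend it by zero on the other components, and then extend it $F(t)$-linearly. The result restricts to a $K$-linear functional $\hat\varphi:\hat A\to K$.

**Lemma 2.1.** Let $K'/K$ be a finite extension. Assume either that $K'=K$, or that $\operatorname{char}F=0$, $G$ is a $p$-group and $p\nmid[K':K]$. Then there is a finite extension $F'/F$, trivial in the first case and of degree prime to $p$ in the second, with the following property.

To each nonzero $x\in\hat A\otimes_KK'$ one can assign a nonzero homogeneous element $\operatorname{in}(x)\in A\otimes_FF'$, defined up to a scalar, so that:

1. If $\operatorname{in}(x)\operatorname{in}(y)\ne0$, then $xy\neq0$ and $\operatorname{in}(xy)$ is proportional to $\operatorname{in}(x)\operatorname{in}(y)$. This holds for every bilinear product on $A$ compatible with the grading.
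2. If $\hat\varphi(x)=0$, then $\varphi(\operatorname{in}x)=0$.
3. For every $K'$-subspace $V$, the graded subspace $\operatorname{in}(V)$ spanned by the $\operatorname{in}(x)$, $0\ne x\in V$, has dimension at least $\dim V$.

*Proof.* Order $\Lambda$ lexicographically. The lowest exponent defines a valuation on $K$ with value group $\Gamma$ and residue field $F$. In the first case, call this valuation $w$.

In the second case, its extensions to $K'$ satisfy $\sum e_jf_j=[K':K]$, because the residue characteristic is zero [EP, §3.3]. Choose an extension $w$ with $ef$ prime to $p$.

Let $\Gamma'\subset\mathbb Q^l$ and $F'$ be the value group and residue field of $w$. In both cases $\Gamma'\cap\Lambda=\Gamma$. Moreover, $\Omega=K'\otimes_KF(t)$ is a field, since $[K':K]$ is prime to $[F(t):K]=|G|$.

Extend $w$ to $\Omega$, with valuation ring $\mathcal O$. Then $w(t^\lambda)=\lambda$. The ramification index of $\Omega/K'$ is therefore at least $[\Gamma'+\Lambda:\Gamma']=|G|=[\Omega:K']$. Hence the residue field of $\Omega$ is still $F'$.

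Write $x=\sum a_i\otimes b_it^{\lambda_i}$ with $b_i\in K'$. Divide $x$ by a coordinate $b_it^{\lambda_i}$ of least valuation, and define $\operatorname{in}(x)$ as the image of the result under
$$A\otimes_F\mathcal O\longrightarrow A\otimes_FF'.$$
If the $i$th and $j$th coordinates both have least valuation, then $\lambda_i-\lambda_j\in\Gamma'\cap\Lambda=\Gamma$. So $\operatorname{in}(x)$ is homogeneous. Reduction commutes with products and with $\varphi$, which gives (1) and (2).

For (3), let $d=\dim V$, and write a basis of $V$ as the rows of a $d\times N$ matrix over $\Omega$, using the basis $(a_i)$. Renumber the $a_i$ so that the first $d$ columns give a maximal minor of least valuation. After a change of basis over $K'$, the basis of $V$ has the form
$$x_j=\hat a_j+\sum_{i>d}b_{ji}\hat a_i\qquad(1\le j\le d).$$
The vectors $t^{-\lambda_j}x_j$ have a coordinate matrix $(I\mid C)$. Row operations multiply all maximal minors by the same scalar, so the minor $\det I=1$ still has least valuation. Each entry of $C$ is a maximal minor up to sign, and so lies in $\mathcal O$. Therefore, up to a scalar, $\operatorname{in}(x_j)\in a_j+\sum_{i>d}F'a_i$. These $d$ elements are linearly independent. ∎

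Applying (1) to the bracket shows that if the elements of $V$ commute with each other, then so do those of $\operatorname{in}(V)$.

**Lemma 2.2.** Every element $x$ of a semisimple Lie algebra $\mathfrak g$ of rank $r$ lies in an abelian subalgebra of dimension at least $r$.

*Proof.* Let $F$ be the ground field. We may assume $x\ne0$. Choose a regular semisimple $x_1\in\mathfrak g$. Regular semisimplicity is the nonvanishing of a homogeneous polynomial, so $x+tx_1\in\mathfrak g\otimes F(t)$ is regular semisimple. Its centralizer $V$ is abelian of dimension $r$.

Apply Lemma 2.1 with $l=m_1=1$. The subspace $\operatorname{in}(V)$ is abelian, has dimension at least $r$, and contains $\operatorname{in}(x+tx_1)=x$. ∎

**Proposition 2.3.** Let $A$ be a central simple Lie algebra of rank $r$ over $F$, graded by a finite abelian $p$-group, and let $\varphi\in A_0^*$. Suppose that, for every finite extension $F'/F$ of degree prime to $p$, the functional $\varphi$ is nonzero on every graded abelian subalgebra of $A\otimes F'$ of dimension at least $r$.

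Define $z\in\hat A$ by $\kappa(z,\cdot)=\hat\varphi$, where $\kappa$ is the Killing form. Then $z$ is not a bracket in $\hat A\otimes_KK'$ for any finite extension $K'/K$ of degree prime to $p$.

*Proof.* Suppose $z=[x,y]$. By Lemma 2.2, $x$ lies in an abelian subalgebra $V$ of dimension at least $r$. For $v\in V$,
$$\hat\varphi(v)=\kappa([x,y],v)=-\kappa(y,[x,v])=0.$$
By Lemma 2.1, $\operatorname{in}(V)$ is a graded abelian subalgebra of dimension at least $r$ on which $\varphi$ vanishes. This contradicts the hypothesis. ∎

Let $K^{(p)}$ be the fixed field of a Sylow pro-$p$ subgroup of $\operatorname{Gal}(\bar K/K)$. It is $p$-special, and it is a union of finite extensions of degree prime to $p$. So the element $z$ is not a bracket over $K^{(p)}$ either.

## 3. Lie algebras of width two

Let $\Phi$ be a simply laced root system of rank $r$, with root lattice $Q$, Weyl group $W$, and $(\alpha,\alpha)=2$ for all roots. We consider an automorphism $\sigma$ of $\Phi$ of prime order $p$ in two cases.

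* **Case I.** $\Phi$ is $A_r$ ($r\ge2$), $D_r$ ($r$ odd) or $E_6$, with $p=2$ and $\sigma=-1$. In these types $-1\notin W$.
* **Case II.** $\Phi=D_4$, with $p=3$ and $1+\sigma+\sigma^2=0$. To obtain $\sigma$, identify $\Phi$ up to scale with the 24 units of the Hurwitz quaternions, and multiply on the left by a unit of order 3.

Let $F$ be a field of characteristic zero with a cyclic extension $E$ of degree $p$. For example, take $F=\mathbb Q$ or $F=\mathbb C(s)$.

By a theorem of Gille [Gi] and Raghunathan [Ra], every continuous homomorphism $\operatorname{Gal}(\bar F/F)\to\operatorname{Aut}\Phi$ is the Galois action on the roots of some maximal torus in a quasi-split semisimple $F$-group. Hence there is a central simple Lie algebra $A$ of type $\Phi$ over $F$, with a Cartan subalgebra $\mathfrak t$, such that
$$A\otimes E=(\mathfrak t\otimes E)\oplus\bigoplus_{\alpha\in\Phi}Ee_\alpha$$
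and a generator of $\operatorname{Gal}(E/F)$ maps $Ee_\alpha$ to $Ee_{\sigma\alpha}$.

The group $G=Q/(1-\sigma)Q$ is killed by $p$, because $1+\sigma+\dots+\sigma^{p-1}=0$. Give $\mathfrak t$ degree zero, and give $e_\alpha$ the class of $\alpha$ as its degree. This $G$-grading of $A\otimes E$ is Galois stable, so it descends to $A$.

**Lemma 3.1.** We have $A_0=\mathfrak t$. Every other nonzero component of $A\otimes E$ is $\bigoplus_{\alpha\in O}Ee_\alpha$ for a single $\sigma$-orbit $O$. A nonzero element of the corresponding component of $A$ has all its $p$ coordinates nonzero.

*Proof.* In Case I, squared lengths in $(1-\sigma)Q$ are multiples of 8. So no root has degree zero, and two distinct roots of the same degree are opposite.

In Case II, $|(1-\sigma)v|^2=3|v|^2$ is a multiple of 6 for $v\in Q$. So no root has degree zero, and distinct roots $\alpha,\beta$ of the same degree satisfy $(\alpha,\beta)=-1$. If such a $\beta$ were outside the orbit of $\alpha$, we would get
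$$0=(\alpha+\sigma\alpha+\sigma^2\alpha,\beta)=-3.$$

The last assertion holds because the Galois group permutes the lines $Ee_\alpha$, $\alpha\in O$, transitively. ∎

For a $\sigma$-stable subset $S\subset\Phi$, let $\mathfrak t_S\subset\mathfrak t$ be the common kernel of the roots in $S$. By Galois descent, it has dimension $r-\operatorname{rank}S$.

**Lemma 3.2.** Every graded abelian subalgebra $B\subset A$ of dimension at least $r$ contains a nonzero subspace of the form $\mathfrak t_S$.

*Proof in Case I.* Let $\{\pm\gamma_1\},\dots,\{\pm\gamma_s\}$ be the orbits whose components meet $B$ nontrivially, and let $S$ be their union. Each of these components of $A$ is a plane on which the bracket is nonzero. So $B$ meets it in a line.

Suppose $(\gamma_i,\gamma_j)\neq0$ for some $i\ne j$. After a change of sign, $\gamma_i+\gamma_j$ is a root. By Lemma 3.1, the bracket of the corresponding elements of $B$ then has a nonzero $e_{\gamma_i+\gamma_j}$-coordinate. This is impossible, so the $\gamma_i$ are pairwise orthogonal.

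We have $s<r$, since otherwise the product of the reflections in the $\gamma_i$ would be $-1$. Finally, $B_0\subset\mathfrak t_S$ because $B$ is abelian, and
$$\dim B_0\ge r-s=\dim\mathfrak t_S.$$
Thus $B_0=\mathfrak t_S\ne0$.

*Proof in Case II.* If $B\subset\mathfrak t$, then $B=\mathfrak t=\mathfrak t_\varnothing$. Otherwise $B$ contains a nonzero homogeneous element $x$ belonging to an orbit $O$.

The roots $\pm O$ form a subsystem of type $A_2$. In the corresponding subalgebra $\mathfrak{sl}_3(\bar F)$ we have
$$x=c_1E_{12}+c_2E_{23}+c_3E_{31},\qquad c_1c_2c_3\neq0.$$
So $x$ is conjugate to $h=c\operatorname{diag}(1,\omega,\omega^2)$, where $c\ne0$ and $\omega$ is a primitive cube root of unity.

A root $\beta\in\Phi$ restricts to an integral weight $n_1\varepsilon_1+n_2\varepsilon_2+n_3\varepsilon_3$ of $\mathfrak{sl}_3$. It can vanish on $h$ only if $n_1=n_2=n_3$, that is, only if $\beta\perp O$. In that case $O$ and the orbit of $\beta$ would span a sublattice $A_2\perp A_2$ of $Q$. This sublattice has full rank and determinant 9, which is impossible because $Q$ has determinant 4.

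Hence $x$ is regular semisimple. Its centralizer has dimension 4 and contains $B$, so it equals $B$. It also contains the plane $\mathfrak t_O$. ∎

Both lemmas remain valid over any extension $F'/F$ of degree prime to $p$, since $E\otimes_FF'$ is a field. There are finitely many subspaces $\mathfrak t_S$, and $F$ is infinite. We can therefore choose $\varphi\in\mathfrak t^*$ that is nonzero on every nonzero $\mathfrak t_S$.

By Proposition 2.3, neither $\hat A$ nor $\hat A\otimes_KK^{(p)}$ has width one. By [BN], both have width two. This proves **Theorem 1(a)** and the existence statement in the first two cases of Theorem 2.

## 4. Division algebras

Suppose $p^2\mid n$. Let $G=\langle g_1\rangle\times\langle g_2\rangle$, where $g_1$ has order $m_1=p$ and $g_2$ has order $m_2=n/p$.

**Lemma 4.1.** For every field $k$ there are an infinite field $F\supset k$, a Galois extension $L/F$ with group $G$, and a crossed product $A=\bigoplus_{g\in G}Lu_g$ of exponent $n$.

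*Proof.* This is the standard generic crossed product; see [Sa]. Choose an exact sequence
$$0\to M\to(\mathbb ZG)^2\to I\to0,$$
where $I$ is the augmentation ideal. Then $H^2(G,M)\cong H^1(G,I)\cong\mathbb Z/n$. The action on $M$ is faithful, since $M\otimes\mathbb Q\cong\mathbb Q\oplus\mathbb QG$.

Put $L=\operatorname{Frac}k[M]$ and $F=L^G$. The ring $k[M]$ is factorial, with unit group $k^\times\times M$. So $L^\times/(k^\times\times M)$ is a permutation module, and its $H^1$ vanishes. Therefore $H^2(G,M)$ embeds in $H^2(G,L^\times)$. Take the crossed product defined by a class of order $n$. ∎

Such an algebra $A$ has degree and exponent $n$, so it is a division algebra. It is $G$-graded, with $A_0=L$.

**Lemma 4.2.** Let $A$ be any $G$-crossed product of exponent $n$. If $B\subset A$ is a graded commutative unital subalgebra of dimension at least $n$, then $B_0\ne F$.

*Proof.* Suppose $B_0=F$. Since $B$ is a field, each $B_g$ has dimension at most one. Hence every $B_g$ is nonzero.

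Choose nonzero $v_i\in B_{g_i}$. Then $v_1v_2=v_2v_1$ and $v_i^{m_i}\in F$. The subalgebra generated by $L^{\langle g_2\rangle}$ and $v_1$ is a cyclic $F$-algebra of degree $m_1$. The subalgebra generated by $L^{\langle g_1\rangle}$ and $v_2$ is a cyclic $F$-algebra of degree $m_2$.

These two subalgebras commute, so by dimension $A$ is their tensor product. The exponent of $A$ then divides $\operatorname{lcm}(m_1,m_2)=n/p$, a contradiction. ∎

*Proof of Theorem 4(a).* Choose an $F$-linear map $\varphi:L\to F$ with $\varphi(1)=0$ that is nonzero on every intermediate field other than $F$. This is possible because $F$ is infinite and there are finitely many intermediate fields.

The algebra $D=\hat A$ is central simple of degree $n$. (It is a generic abelian crossed product in the sense of Amitsur and Saltman [AS].) By Lemma 2.1(1) it has no zero divisors, so it is a division algebra. Define $z\in D$ by $\operatorname{Trd}(z\,\cdot)=\hat\varphi$. Then $\operatorname{Trd}z=\varphi(1)=0$.

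Suppose $z=xy-yx$, and let $V$ be a maximal subfield containing $x$. Then $\dim_KV=n$, and for $v\in V$,
$$\hat\varphi(v)=\operatorname{Trd}\bigl(y(vx-xv)\bigr)=0.$$
By Lemma 2.1, $B=\operatorname{in}(V)$ is a graded commutative unital subalgebra of $A$ of dimension at least $n$, and $\varphi(B)=0$. By Lemma 4.2, $B_0$ is an intermediate field other than $F$. This contradicts the choice of $\varphi$. ∎

Now suppose that $n$ is a power of $p$ and the characteristic is zero. If $[F':F]$ is prime to $p$, then $A\otimes F'$ is still a $G$-crossed product of exponent $n$. The intermediate fields of $(L\otimes F')/F'$ are the fields $L^H\otimes F'$ with $H\le G$.

The same proof therefore applies over every $K'/K$ of degree prime to $p$. Thus $\mathfrak{sl}_1(D)\otimes K^{(p)}$, which has type $A_{n-1}$, has width two. This completes the existence part of Theorem 2.

*Proof of Theorem 4(b).* In characteristic zero, every maximal subfield of a central division $K$-algebra $D$ has the form $K(x)$. The space $[x,D]$ is its orthogonal complement for the trace form. So $P(n)$ says that every functional $f$ on $D$ with $f(1)=0$ vanishes on some maximal subfield.

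It suffices to show that $P(n_1)$ and $P(n_2)$ imply $P(n_1n_2)$ for coprime $n_1,n_2$. Write $D=D_1\otimes D_2$ with $\deg D_i=n_i$. Choose a maximal subfield $M\subset D_1$ with $f(M)=0$.

The subalgebra $M\otimes D_2$ is a central division $M$-algebra of degree $n_2$. On it, $f=\operatorname{Tr}_{M/K}\circ\psi$ for an $M$-linear functional $\psi$. Since $f(M)=0$, we have $\psi(1)=0$. So $\psi$, and hence $f$, vanishes on a maximal subfield of $M\otimes D_2$. This subfield has degree $n_1n_2$ over $K$, so it is maximal in $D$.

Finally, $P(2)$ and $P(3)$ hold by [AR]. ∎

## 5. Lie algebras of width one

Say that a semisimple Lie algebra $\mathfrak g$ over a field $K$ has **property (H)** if every linear functional on $\mathfrak g$ vanishes on some Cartan subalgebra. We allow $\mathfrak g=0$.

Property (H) implies width one. Indeed, if $z$ is orthogonal to a Cartan subalgebra $\mathfrak c$ and $x\in\mathfrak c$ is regular, then $z\in\mathfrak c^\perp=[x,\mathfrak g]$.

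**Lemma 5.1.**

(a) Property (H) is preserved by direct sums and by restriction of scalars along finite extensions.

(b) If a semisimple subalgebra of the same rank as $\mathfrak g$ has (H), then so does $\mathfrak g$.

(c) If the absolute root system of $\mathfrak g$ is a sum of copies of $A_1$, then $\mathfrak g$ has (H).

(d) Let $0\ne h\in\mathfrak g$ be such that $\operatorname{ad}h$ is diagonalizable with integer eigenvalues. Suppose that the centralizer of $h$ is $Kh\oplus\mathfrak s$, where $\mathfrak s$ is semisimple and has (H). Then $\mathfrak g$ has (H).

*Proof.* (a) The case of direct sums is clear. For restriction from $K'$ to $K$, write a $K$-linear functional as $\operatorname{Tr}_{K'/K}\circ\psi$ with $\psi$ linear over $K'$, and apply (H) to $\psi$.

(b) A Cartan subalgebra of the subalgebra is a Cartan subalgebra of $\mathfrak g$.

(c) Each simple ideal is central simple over its centroid, so by (a) we may assume $\dim\mathfrak g=3$. The kernel of a functional contains a plane, and hence a vector that is not isotropic for $\kappa$. This vector spans a Cartan subalgebra.

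(d) Let $f$ be a functional. We may replace $f$ by its composite with any automorphism of $\mathfrak g$. We first arrange that $f(h)=0$.

Let $\mathfrak n$ be the sum of the eigenspaces of $\operatorname{ad}h$ with positive eigenvalue. The $K$-points of the adjoint group are Zariski dense [Bo, 18.3], so the conjugates of $\mathfrak n$ under these points span an ideal. This ideal contains $h$, because every simple ideal in which $h$ has a nonzero component meets $\mathfrak n$.

So if $f(h)\neq0$, we may assume after an automorphism that $f(\mathfrak n)\ne0$. Then $f$ vanishes at some point of $h+\mathfrak n$. Since $\operatorname{ad}h$ is invertible on $\mathfrak n$, solving successively in increasing eigenvalues gives $h+\mathfrak n=\exp(\operatorname{ad}\mathfrak n)h$. After another automorphism, therefore, $f(h)=0$.

Now choose a Cartan subalgebra $\mathfrak c\subset\mathfrak s$ with $f(\mathfrak c)=0$. Then $f$ vanishes on the Cartan subalgebra $Kh\oplus\mathfrak c$ of $\mathfrak g$. ∎

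Fix a Cartan subalgebra of $\mathfrak g$, with absolute root system $\Phi$. Let $P\subset\operatorname{Aut}\Phi$ be the image of the absolute Galois group. For a $P$-stable closed subsystem $\Psi$, the root spaces of $\Psi$ generate a subalgebra that descends to a semisimple $K$-subalgebra $\mathfrak g_\Psi$.

**Lemma 5.2.** Suppose that $\Psi$ is generated by a subset $J$ of a base of $\Phi$, that $P\subset W(\Psi)$, and that $\mathfrak g_\Psi$ has (H). Then $\mathfrak g$ has (H). In particular, split algebras have (H).

*Proof.* Add one simple root $\alpha$ to $J$, obtaining a subsystem $\Psi'$. It is $P$-stable. Let $h$ be the rational combination of coroots of $\Psi'$ on which $J$ vanishes and $\alpha$ takes the value 1.

The element $h$ is fixed by $W(\Psi)$, so it lies in $\mathfrak g_{\Psi'}$. Its centralizer there is $Kh\oplus\mathfrak g_\Psi$. By Lemma 5.1(d), $\mathfrak g_{\Psi'}$ has (H). Repeat until the whole base is reached. For a split algebra, take $J=\varnothing$. ∎

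*Proof of Theorem 1(b).* We prove (H). By Lemma 5.1(b,c), it suffices to find a subalgebra of absolute type $rA_1$, where $r$ is the rank. Type $A_1$ is immediate. For the other types we use the standard descriptions of the forms [KMRT, Ch. VI].

* **Type $C_r$.** The long roots form a closed subsystem $rA_1$ that is stable under $\operatorname{Aut}\Phi$.
* **Type $B_r$.** Here $\mathfrak g=\mathfrak{so}(q)$ with $\dim q=2r+1$. Decompose $q$ orthogonally into forms of dimension 4 and one form of dimension 1 or 3. Take the sum of their orthogonal Lie algebras.
* **Type $G_2$.** Here $\mathfrak g$ is the derivation algebra of an octonion algebra. The stabilizer of a quaternion subalgebra has type $2A_1$.
* **Type $D_r$, $r\equiv2\bmod4$.** Here $\mathfrak g$ consists of the skew elements of an algebra $\operatorname{End}_D(V)$ of degree $2r$ with orthogonal involution. The degree of the division algebra $D$ is a power of 2 dividing $2r$, so it divides 4. The involution is adjoint to a diagonalizable hermitian form. Thus $V$ is an orthogonal sum of $r/2$ subspaces whose endomorphism algebras have degree 4. Each contributes a subalgebra of type $D_2=2A_1$. ∎

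*Proof of the remaining part of Theorem 2.* Let $K$ be $p$-special, and let $\mathfrak g$ be central simple of a type not listed for $p$. We show that $\mathfrak g$ has width one. Types $A_1$, $B_r$, $C_r$ and $G_2$ have (H) by the preceding proof.

*Type $A_{n-1}$, $p$ odd.* The field $K$ has no quadratic extension. So $\mathfrak g=\mathfrak{sl}_1(R)$ for a central simple algebra $R$ of degree $n$.

If $R$ is not a division algebra, then every $z\in\mathfrak g$ is a commutator in $R$ by [AR]. Subtracting scalars from the two entries makes it a bracket in $\mathfrak g$. If $R$ is a division algebra, then $n$ is a power of $p$, and so $n=p$ by our assumption on the type.

We show that (H) holds when $n=p$. The split case is covered by Lemma 5.2. Otherwise, write a nonzero functional as $\operatorname{Trd}(z\,\cdot)$ with $0\ne z\in\mathfrak g$. The extension $K(z)/K$ has degree $p$, and it is cyclic because the absolute Galois group is pro-$p$.

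By the Skolem–Noether theorem, conjugation by some $u\in R^\times$ induces a generator of its Galois group. Then $\operatorname{Trd}(zu^j)=0$ for $0\le j<p$. So the functional vanishes on the Cartan subalgebra $K(u)\cap\mathfrak g$.

*Type $D_r$, $r\ge5$, $p$ odd.* The underlying algebra with involution has index a power of both 2 and $p$, so it is split. Every element of $K$ is a square, so $\mathfrak g$ is split.

*The remaining types.* We prove (H). The group $P$ is a $p$-group. By Sylow's theorem, it is conjugate into any subgroup of $\operatorname{Aut}\Phi$ of index prime to $p$. The relevant orders are:

| $\Phi$ | $D_4$, $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|
| order of $\operatorname{Aut}\Phi$ | $2^7\cdot3^2$ | $2^8\cdot3^4\cdot5$ | $2^{10}\cdot3^4\cdot5\cdot7$ | $2^{14}\cdot3^5\cdot5^2\cdot7$ |

If $p$ does not divide this order, then $\mathfrak g$ is split. Every other case appears in the following table, together with a closed subsystem $\Psi$.

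| $p$ | $\Psi\subset\Phi$ of full rank | $\Psi\subset\Phi$ generated by part of a base |
|---|---|---|
| 2 | $rA_1\subset D_r$ ($r$ even); $B_4\subset F_4$; $D_6+A_1\subset E_7$; $D_8\subset E_8$ | |
| 3 | $2A_2\subset F_4$; $3A_2\subset E_6$; $E_6+A_2\subset E_8$ | $E_6\subset E_7$ |
| 5 | $2A_4\subset E_8$ | $A_4\subset E_6$; $A_4\subset E_7$ |
| 7 | | $A_6\subset E_7$; $A_6\subset E_8$ |

Comparing orders shows that $W(\Psi)$ has index prime to $p$ in $\operatorname{Aut}\Phi$, with two exceptions. In both of them the stabilizer of $\Psi$ still has index prime to $p$:

* In $D_r$, take $\Psi=\{\pm\varepsilon_{2i-1}\pm\varepsilon_{2i}\}$. It has $1\cdot3\cdots(r-1)$ conjugates under the group of signed permutations, and that group has index 1 or 3 in $\operatorname{Aut}\Phi$.
* In $E_6$, the rotation of order 3 of the extended Dynkin diagram permutes the three components of $3A_2$. So the order of the stabilizer is divisible by $3^4$.

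After replacing $\Psi$ by a conjugate, we may therefore assume that $P$ stabilizes $\Psi$. In the right-hand column we may assume $P\subset W(\Psi)$.

Finite extensions of $K$ are again $p$-special. Read each row from left to right. Every component of $\Psi$ then has a type for which (H) is already proved over all $p$-special fields. By Lemma 5.1(a), $\mathfrak g_\Psi$ has (H). By Lemma 5.1(b) or Lemma 5.2, so does $\mathfrak g$. ∎

## 6. Real Lie algebras: proof of Theorem 3

### Width one

By Akhiezer's theorem quoted in §1, it remains to treat $\mathfrak{so}(a,a+2)$ with $a$ odd, and $\mathfrak{su}(a,a)$. The latter family includes $\mathfrak{so}(2,4)\cong\mathfrak{su}(2,2)$.

For $a$ odd, $\mathfrak{so}(a,a+2)$ has absolute type $D_{a+1}$ with $a+1$ even. Since $\mathbb R$ is 2-special, it has width one by Theorem 2, or by Lemma 5.1(c) if $a=1$.

For $\mathfrak{su}(a,a)$, write $\mathbb C^{2a}=U\oplus U'$ with $U$ and $U'$ totally isotropic. Let $h$ act as $1$ on $U$ and as $-1$ on $U'$. Then $h\in\mathfrak{su}(a,a)$, and its centralizer is $\mathbb Rh\oplus\mathfrak{sl}_a(\mathbb C)$. Lemmas 5.2 and 5.1(a,d) give (H).

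### Width two

The subspaces $\mathfrak t_S$ of Lemma 3.2 reappear here as the compact parts of real Cartan subalgebras. We replace the valuation by positivity with respect to an invariant convex cone, of the kind studied by Vinberg [Vi] and Paneitz. We prove the properties of the cone that we need.

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition of one of the algebras listed in Theorem 3. Let $\mathcal G$ be the connected adjoint group, and $\mathcal K$ the compact connected subgroup with Lie algebra $\mathfrak k$. Put $\langle\,,\rangle=-\kappa$.

The centre of $\mathfrak k$ is a line $\mathbb RZ$, where $(\operatorname{ad}Z)^2=-1$ on $\mathfrak p$. Choose a Cartan subalgebra $\mathfrak t\subset\mathfrak k$ of $\mathfrak g$. Let $\Phi$ be its complex root system, $h_\alpha$ the coroots, and $W$ the Weyl group of $\Phi$. Every root satisfies $\alpha(Z)\in\{0,\pm i\}$. Put
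$$\Phi_1=\{\alpha\in\Phi:\alpha(Z)=i\}.$$
For $\gamma\in\Phi_1$, normalize the root vectors so that $[e_\gamma,e_{-\gamma}]=h_\gamma$ and $X_\gamma=e_\gamma+e_{-\gamma}\in\mathfrak p$.

We use three standard facts; for the first two see [Kn, Chs. VI–VII] and [Su].

* **(F1)** (Harish-Chandra.) There are strongly orthogonal roots $\gamma_1,\dots,\gamma_s\in\Phi_1$ such that the $X_{\gamma_j}$ span a maximal abelian subspace $\mathfrak a\subset\mathfrak p$. We have $\mathcal G=\mathcal K\exp(\operatorname{ad}\mathfrak a)\mathcal K$.
* **(F2)** (Kostant, Sugiura.) Every Cartan subalgebra is $\mathcal G$-conjugate to $\mathfrak t_S\oplus\sum_{\gamma\in S}\mathbb RX_\gamma$ for some strongly orthogonal set $S\subset\Phi_1$. Here $\mathfrak t_S$ is the common kernel of $S$ in $\mathfrak t$.
* **(F3)** $-Z\notin WZ$. Indeed, for a suitable base, $-iZ$ is the fundamental coweight of node $a$ of $A_{a+b-1}$, of a spin node of $D_{2m+1}$, or of a minuscule node of $E_6$. In each case the opposition involution $-w_0$ moves this node.

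Define the closed $\mathcal G$-invariant cone
$$C=\{Y\in\mathfrak g:\langle gZ,Y\rangle\ge0\text{ for all }g\in\mathcal G\}.$$

**Step 1. If $0\ne Y\in C$, then $\langle Z,Y\rangle>0$.**

Suppose $Y\in C$ and $\langle Z,Y\rangle=0$. The $\mathcal K$-fixed vectors of $\mathfrak g$ form the line $\mathbb RZ$. So for each $g\in\mathcal G$,
$$\int_{\mathcal K}\langle kgZ,Y\rangle\,dk=0.$$
The integrand is continuous and nonnegative, so $\langle gZ,Y\rangle=0$. The orbit $\mathcal GZ$ spans the simple algebra $\mathfrak g$. Hence $Y=0$.

**Step 2. If $Y\in\mathfrak t$ and $c_\alpha:=-i\alpha(Y)\ge0$ for all $\alpha\in\Phi_1$, then $Y\in C$.**

First, $\langle Z,Y\rangle=2\sum_{\alpha\in\Phi_1}c_\alpha\geq0$.

The form $\kappa$ is positive definite on $\mathfrak p$, and $\mathfrak p$ is the orthogonal sum of the real root planes indexed by $\Phi_1$. On the plane of $\alpha$ we have $\operatorname{ad}Y=c_\alpha\operatorname{ad}Z$. Therefore
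$$\langle[X,[X,Z]],Y\rangle=\kappa([Z,X],[Y,X])\ge0\qquad\text{for all }X\in\mathfrak p.\tag{$*$}$$

With the roots of (F1), put $X_j=X_{\gamma_j}$ and $H_j=\frac i2h_{\gamma_j}$. Then $Z-\sum_jH_j$ commutes with $\mathfrak a$, and $[X_j,H_{j'}]=0$ for $j\neq j'$. A computation in $\mathfrak{sl}_2$ gives
$$[X_j,[X_j,Z]]=[X_j,[X_j,H_j]]=4H_j.$$
Taking $X=kX_j$ in $(*)$ shows that $\langle kH_j,Y\rangle\ge0$ for all $k\in\mathcal K$.

The same relations show that the $\mathfrak k$-component of $\exp(\operatorname{ad}\sum u_jX_j)Z$ is $Z+\sum_j(\cosh2u_j-1)H_j$. By (F1), any $g\in\mathcal G$ can be written as $k\exp(\operatorname{ad}\sum u_jX_j)k'$. Then
$$\langle gZ,Y\rangle=\langle Z,Y\rangle+\sum_j(\cosh 2u_j-1)\langle kH_j,Y\rangle\ge0.$$

**Step 3. Every Cartan subalgebra contains a nonzero element of $C$.**

By (F2) and the invariance of $C$, it suffices to find such an element in each $\mathfrak t_S$. Let $w\in W$ be the product of the reflections in the roots of $S$, and put
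$$Y=Z+wZ.$$
Since $w\gamma=-\gamma$ for $\gamma\in S$, we have $Y\in\mathfrak t_S$. By (F3), $Y\ne0$. For $\alpha\in\Phi_1$,
$$-i\alpha(Y)=1-i\,(w^{-1}\alpha)(Z)\in\{0,1,2\}.$$
So $Y\in C$ by Step 2.

**Step 4. Conclusion.**

Let $\Sigma$ be the compact set of elements of $C$ of norm one, for some norm on $\mathfrak g$. By Step 3, every regular semisimple element commutes with some element of $\Sigma$. Regular semisimple elements are dense and $\Sigma$ is compact. Hence every $x\in\mathfrak g$ commutes with some $Y\in\Sigma$. For this $Y$, we have $\langle[x,y],Y\rangle=0$ for all $y$.

Consequently the set
$$\{z\in\mathfrak g:\langle z,Y\rangle>0\text{ for all }Y\in\Sigma\}$$
contains no bracket. It is open because $\Sigma$ is compact, and it contains $Z$ by Step 1. Together with the upper bound of [BN], this proves Theorem 3. ∎

**Remark.** For $\mathfrak{su}(a,b)$ with $a>b\geq1$ there is an independent elementary check. Let $\eta$ be the standard hermitian form of signature $(a,b)$. Every $x\in\mathfrak{su}(a,b)$ has an eigenvector $v$ with eigenvalue in $i\mathbb R$. Otherwise, the generalized eigenspaces with positive and with negative real part would give two complementary totally isotropic subspaces, forcing $a=b$.

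For this $v$ we have $\eta([x,y]v,v)=0$ for all $y$. On the other hand, the element $z=i\operatorname{diag}(bI_a,-aI_b)$ satisfies
$$-i\,\eta(zv,v)=b|v_+|^2+a|v_-|^2>0,$$
where $v=(v_+,v_-)\in\mathbb C^a\oplus\mathbb C^b$. So $z$ is not a bracket.

## 7. What remains open

Over arbitrary fields of characteristic zero, we have not decided whether width two occurs in types $D_{4m}$ ($m\ge2$), $F_4$, $E_7$ and $E_8$. Theorem 2 rules this out only over $p$-special fields. For division algebras in characteristic zero, Theorem 4 leaves open the squarefree degrees that have a prime factor at least 5.
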